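\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=({\roman*})}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\vp{\varphi}
\def\PG{P_{\mathrm G}}
\def\p{\mathfrak p}
\def\M{\mathfrak M}
\def\one{\mathbf 1}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title[Equidistribution and ratio limits]
{Equidistribution and ratio limits for group extensions of countable state Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weighted equidistribution and a strong ratio limit theorem for mixing amenable extensions of countable state Markov shifts. If the base has the BIP property, we only require the Gurevi\v{c} pressure of the extension to be finite. This removes the moment condition, the interior minimum condition and finite generation from a theorem of Sharp. For a general base, BIP can be replaced by strong positive recurrence, and we show that this condition cannot be weakened. We also show that amenability cannot be dropped, even over a full shift on finitely many symbols. The example is a finitely supported, symmetric, aperiodic random walk on a finitely generated group which does not have the strong ratio limit property.
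\end{abstract}

\maketitle

\section{Introduction}

Periodic points of a mixing subshift of finite type, weighted by a H\"older continuous potential, equidistribute towards the Gibbs measure of that potential \cite{Bowen,PP}. Over a countable alphabet this remains true under the big images and pre-images (BIP) property \cite{Takahasi} and, for periodic points in a fixed cylinder, for a large class of strongly positive recurrent (SPR) potentials \cite{IRV}. We study the effect of keeping only the points which lift to periodic points of a group extension.

Let $\sigma:\Sigma\to\Sigma$ be a countable state Markov shift and let $\vp:\Sigma\to\R$ be locally H\"older continuous. (Definitions are in section \ref{sec:cms}.) Let $G$ be a countable group with identity $e$, and let $\psi:\Sigma\to G$ depend only on the first coordinate. Put
\[
T_\psi(x,g)=(\sigma x,g\psi(x)),\qquad \psi_n(x)=\psi(x)\psi(\sigma x)\cdots\psi(\sigma^{n-1}x),
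\]
and $\vp^n=\sum_{j=0}^{n-1}\vp\circ\sigma^j$. Fix a state $a$ and a point $o\in\Sigma$. Throughout, $\Lambda_n$ is one of the sequences of sets
\begin{enumerate}
\item[(1)] $\{x\in[a] : \sigma^nx=x,\ \psi_n(x)=e\}$,
\item[(2)] $\{x\in[a] : \sigma^nx=o,\ \psi_n(x)=e\}$.
\end{enumerate}
When $\sigma$ satisfies BIP, we also allow
\begin{enumerate}
\item[(3)] $\{x\in\Sigma : \sigma^nx=x,\ \psi_n(x)=e\}$,
\item[(4)] $\{x\in\Sigma : \sigma^nx=o,\ \psi_n(x)=e\}$.
\end{enumerate}
The problem is to find the limit of the probability measures
\[
\M_n=\frac1{\Pi_n}\sum_{x\in\Lambda_n}e^{\vp^n(x)}\,\frac1n\sum_{j=0}^{n-1}\delta_{\sigma^jx},
\qquad\text{where}\quad \Pi_n=\sum_{x\in\Lambda_n}e^{\vp^n(x)}.
\]

For Anosov flows, the corresponding problem was studied for abelian covers by Sharp \cite{Sharp93} and for amenable covers by Dougall and Sharp \cite{DS21}. Amenable extensions of countable state shifts were treated by Sharp \cite{Sharp25}. Let $\bar\psi$ be the projection of $\psi$ to the torsion-free part of the abelianization of $G$. Theorem 1.1 of \cite{Sharp25} says that $T_\psi$ and $T_{\bar\psi}$ have the same Gurevi\v{c} pressure. Theorem 6.1 there says that $\M_n$ converges, provided that $\sigma$ satisfies BIP, $G$ is finitely generated, and
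\begin{enumerate}
\item[(I)] $T_\psi$ is topologically mixing;
\item[(II)] $\vp+r|\bar\psi|$ is summable for some $r>0$;
\item[(III)] $w\mapsto\PG(\vp+\langle w,\bar\psi\rangle,\sigma)$ has a unique minimum, lying inside the open ball whose radius is the supremum of such $r$.
\end{enumerate}

We shall remove (II), (III) and finite generation, find the exact substitute for BIP, and show that the conclusion is false for general groups. For $\chi\in\Hom(G,\R)$, write
\[
\vp_\chi=\vp+\chi\circ\psi,\qquad \p(\chi)=\PG(\vp_\chi,\sigma)\in(-\infty,\infty].
\]
Our starting point is a formula for the pressure of the extension.

\begin{theorem}\label{th:pressure}
If $G$ is amenable and $T_\psi$ is topologically transitive then
\[
\PG(\vp,T_\psi)=\min\{\p(\chi):\chi\in\Hom(G,\R)\}.
\]
\end{theorem}

Since $\PG(\vp,T_\psi)\le\PG(\vp,T_{\bar\psi})\le\p(\chi)$ for every $\chi$, this contains Theorem 1.1 of \cite{Sharp25}. In that paper the formula is obtained under BIP and (I)--(III), by a local limit argument. Our main result is the following.

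\begin{theorem}\label{th:equi}
Suppose that
\begin{itemize}
\item $G$ is a countable amenable group,
\item $T_\psi$ is topologically mixing, and
\item $\PG(\vp,T_\psi)<\infty$.
\end{itemize}
Let $\xi$ minimize $\p$. If $\vp_\xi$ is positive recurrent, let $\mu^\xi$ be its Ruelle--Perron--Frobenius probability measure.
\begin{enumerate}
\item If $\vp_\xi$ is SPR, which is always the case when $\sigma$ satisfies BIP, then $\xi$ is the only minimizer and $\M_n\to\mu^\xi$ in the weak$^*$ topology.
\item If $\vp_\xi$ is positive recurrent then there are $c_n\in[0,1]$ such that $\M_n(C)-c_n\mu^\xi(C)\to0$ for every cylinder $C$.
\item If $\vp_\xi$ is null recurrent or transient then $\M_n(C)\to0$ for every cylinder $C$.
\end{enumerate}
\end{theorem}

Under BIP, $\mu^\xi$ is the Gibbs measure for $\vp_\xi$, and the last two hypotheses serve to make $\M_n$ well defined for large $n$. Part (i) can be strengthened to a statement with no averaging along orbits.

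\begin{theorem}\label{th:ratio}
In the situation of Theorem \ref{th:equi}(i), write $d\mu^\xi=h\,d\nu$, where $h$ and $\nu$ are the eigenfunction and eigenmeasure of the transfer operator for $\vp_\xi$. There is a sequence $r_n$ with $r_{n+1}/r_n\to e^{\p(\xi)}$ such that
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac1{r_n}\sum_{\substack{\sigma^ny=o\\ \psi_n(y)=g}}e^{\vp^n(y)}F(y)=e^{-\xi(g)}h(o)\int F\,d\nu
\end{equation}
for all $o\in\Sigma$, all $g\in G$ and all bounded continuous $F$ vanishing outside finitely many cylinders. Under BIP, $F$ may be any bounded continuous function. If, in addition to BIP, $\p(0)<\infty$, then the Gibbs measure $\mu_\vp$ for $\vp$ satisfies
\begin{equation}\label{eq:avez}
\lim_{n\to\infty}\frac{\mu_\vp\{\psi_{n+k}=g\}}{\mu_\vp\{\psi_n=e\}}=e^{-\xi(g)+k(\p(\xi)-\p(0))}
\qquad(g\in G,\ k\in\Z).
\end{equation}
\end{theorem}

For random walks on finitely generated amenable groups, such a ratio limit theorem is due to Avez \cite{Avez} in the symmetric case and to Dougall and Sharp \cite{DS24} in general. The idea of deriving it from equidistribution comes from \cite{DS24}. For full branch Gibbs--Markov maps, Gomez and Terhesiu \cite{GT} obtained ratio limits equal to $1$ under an abstract hypothesis, which they verified for symmetric extensions by finite and certain abelian groups. If $\p$ is an even function then $\xi=0$, so (\ref{eq:avez}) gives the limit $1$ for all countable amenable groups.

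The next result shows that SPR is the right condition in Theorem \ref{th:equi}(i): \emph{every} other potential loses mass in some amenable extension.

\begin{theorem}\label{th:spr}
Suppose that $\sigma$ is topologically mixing, $\PG(\vp,\sigma)<\infty$ and $\vp$ is not SPR. Take $\Lambda_n$ as in \textup{(1)}. Then there are a finitely generated amenable group $G$ and a function $\psi$ of the first coordinate such that $T_\psi$ is topologically mixing, $\xi=0$ minimizes $\p$, and $\liminf_{n\to\infty}\M_n([a])=0$.
\end{theorem}

It remains to ask whether $\M_n$ converges, to some limit, for every group. This is closely tied to a question in probability. An aperiodic random walk on $G$ with step distribution $\omega$ has the \emph{strong ratio limit property} if $\omega^{*n}(g)/\omega^{*n}(e)$ converges for every $g\in G$. The property underlies the theory of ratio limit boundaries \cite{DorOn,Woess21}. Whether it always holds for finitely supported walks is recorded as unknown in \cite{DGP}. We answer both questions negatively.

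\begin{theorem}\label{th:counter}
There are finitely generated amenable groups $A$ and $B$, and a symmetric probability measure $\omega$ on $G=A*B$ whose support $S$ is a finite generating set containing $e$, with the following properties.
\begin{enumerate}
\item Let $\Sigma$ be the full shift on $S$, with $\psi(x)=x_0$ and $\vp(x)=\log\omega(x_0)$, and take $\Lambda_n$ as in \textup{(3)}. Then $T_\psi$ is topologically mixing but $\M_n$ does not converge.
\item For some $s\in S$, the sequence $\omega^{*n}(s)/\omega^{*n}(e)$ does not converge.
\end{enumerate}
\end{theorem}

In this example a long loop spends most of its time near a coset of either $A$ or $B$, and the preferred factor keeps changing with $n$. Kozma \cite{Kozma} used alternation between two parts of an inhomogeneous graph to disprove the graph version of a conjecture of Davies on ratios of heat kernels.

\begin{remarks}
(i) Without (II) and (III), the limit need not have zero drift. For instance, let $G=\Z$, and let $\mu_\vp$ be a Bernoulli measure for which $\psi$ has non-zero mean and two polynomial tails. Then $\p$ is finite only at $0$, and $\M_n\to\mu_\vp$.

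\noindent
(ii) The converse in section 7 of \cite{Sharp25} also holds without (II) and (III). By Lemma \ref{lem:min}, a minimizer $\xi$ exists for any group. If $\sigma$ is mixing, $T_\psi$ is transitive, $\vp_\xi$ is SPR and $G$ is not amenable, then $\PG(\vp,T_\psi)=\PG(\vp_\xi,T_\psi)<\p(\xi)$ by Theorem 1.1 of Dougall \cite{Dougall} (or, under BIP, by Proposition \ref{prop:stad}).

\noindent
(iii) Iommi, Riquelme and Velozo \cite[Theorem 1.2]{IRV} study arbitrary sets of periodic points of full pressure, for potentials $\phi$ with $\sup\phi<\infty$ and $\PG(t\phi,\sigma)<\infty$ for some $t<1$. If $\vp_\xi$ has these extra properties then, for choice (1), the limits in Theorem \ref{th:equi}(i) and (iii) also follow from their result and Theorem \ref{th:pressure}.

\noindent
(iv) The groups in Theorems \ref{th:spr} and \ref{th:counter} come from a Baire category argument. We do not know whether Theorem \ref{th:counter} holds with $\omega$ uniform on $S$, or for some finitely presented group.
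\end{remarks}

Sections \ref{sec:cms} and \ref{sec:skew} contain background, and Theorem \ref{th:pressure} is proved in section \ref{sec:min}. Section \ref{sec:rec} gives the pressure estimates that lead to equidistribution in section \ref{sec:equi} and to ratio limits in section \ref{sec:ratio}. Theorems \ref{th:spr} and \ref{th:counter} are proved in sections \ref{sec:escape} and \ref{sec:counter}.

\section{Countable state Markov shifts}\label{sec:cms}

Let $S$ be a countable set of states with a set of allowed transitions. Let $\Sigma$ be the space of allowed sequences $(x_i)_{i\ge0}$ and let $\sigma$ be the left shift. All words are understood to be allowed. A word $w$ has length $|w|$ and defines a cylinder $[w]$, and the cylinders generate the topology. The shift is \emph{topologically transitive} if any state can be joined to any other by a word. It is \emph{topologically mixing} if, for each pair of states, this can be done with words of all large lengths. It satisfies \emph{BIP} if there are states $b_1,\dots,b_N$ such that every state can be preceded by some $b_i$ and followed by some $b_j$. Weak$^*$ convergence is tested against bounded continuous functions.

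Let $\mathrm{var}_j\phi$ be the supremum of $|\phi(x)-\phi(y)|$ over pairs $x,y$ whose first $j$ coordinates agree. We call $\phi$ \emph{locally H\"older continuous} if $\mathrm{var}_j\phi\le C\theta^j$ for all $j\ge1$, with $\theta<1$. Put $V_m=\sum_{j>m}\mathrm{var}_j\phi$ and $V=V(\phi)=V_0$. Then
\begin{equation}\label{eq:dist}
|\phi^n(x)-\phi^n(y)|\le V_m\quad\text{if the first $n+m$ coordinates of $x,y$ agree.}
\end{equation}

A \emph{loop} at $a$ is a word $w$ which begins with $a$ and can be followed by $a$. It defines a periodic point $w^\infty$, and we write $\phi(w)=\phi^{|w|}(w^\infty)$. For loops $w,w'$ at $a$, we have
\begin{equation}\label{eq:concat}
|\phi(ww')-\phi(w)-\phi(w')|\le2V.
\end{equation}
Let $R$ be the set of \emph{first return loops} at $a$, that is, the loops containing $a$ only once. Let $R^k$ be the set of concatenations of $k$ of these. Every loop at $a$ factors uniquely into elements of $R$. Let $Z_n(\phi,a)$ be the sum of $e^{\phi(w)}$ over the loops at $a$ of length $n$, and let $Z_n^*(\phi,a)$ be the sum over those in $R$.

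For a transitive shift, the \emph{Gurevi\v{c} pressure} is
\begin{equation}\label{eq:GP}
\PG(\phi,\sigma)=\limsup_{n\to\infty}\frac1n\log Z_n(\phi,a)=\sup_{n\ge1}\frac1n\log\big(e^{-2V}Z_n(\phi,a)\big),
\end{equation}
where the second equality follows from (\ref{eq:concat}). The transfer operator is $(L_\phi v)(x)=\sum_{\sigma y=x}e^{\phi(y)}v(y)$, and $\phi$ is \emph{summable} if $L_\phi1$ is bounded. The following standard facts are obtained from (\ref{eq:dist}) by attaching connecting words; see \cite{Sarig99,Sarig03,SarigSurvey}.

\begin{lemma}\label{lem:growth}
Let $\sigma$ be topologically transitive. Then $\PG(\phi,\sigma)$ does not depend on $a$, and it equals $\limsup_n\frac1n\log(L_\phi^n\one_{[a]})(o)$ for every $o\in\Sigma$. If $\sigma$ is mixing, both upper limits are limits. If $\sigma$ is mixing and satisfies BIP, then also
\[
\PG(\phi,\sigma)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\exp\Big(\sup_{[w]}\phi^n\Big).
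\]
If the pressure is finite, so are all the sums appearing here.
\end{lemma}

Now let $\sigma$ be mixing and let $P=\PG(\phi,\sigma)$ be finite. We call $\phi$ \emph{recurrent} if $\sum_ne^{-nP}Z_n(\phi,a)=\infty$, and \emph{transient} otherwise; this does not depend on $a$. We call $\phi$ \emph{SPR} if, for some state $a$,
\begin{equation}\label{eq:spr}
\limsup_{n\to\infty}\frac1n\log Z_n^*(\phi,a)<P.
\end{equation}
This is equivalent to positivity of the discriminant in \cite{SarigPT}.

\begin{proposition}[Sarig \cite{SarigNull,SarigPT,Sarig03}; see also \cite{SarigSurvey}]\label{prop:rpf}
If $\phi$ is recurrent, there are a continuous function $h>0$, with $\mathrm{var}_1\log h<\infty$, and a measure $\nu$, positive and finite on cylinders, such that
\[
L_\phi h=e^Ph,\qquad L_\phi^*\nu=e^P\nu.
\]
The measure $d\mu=h\,d\nu$ is $\sigma$-invariant, conservative and ergodic. If $\phi$ is SPR then it is recurrent and $\mu$ is finite. If $\sigma$ satisfies BIP then $\phi$ is recurrent, $\log h$ is bounded, and $\mu$ is a finite Gibbs measure for $\phi$.
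\end{proposition}

A recurrent potential is \emph{positive recurrent} if $\mu$ is finite, and \emph{null recurrent} otherwise. In the first case we normalize $\mu$ to be a probability, the \emph{Ruelle--Perron--Frobenius measure}.

\section{Skew product extensions}\label{sec:skew}

The map $T_\psi$ is a Markov shift with states $S\times G$, and we regard $\vp$ as a function on $\Sigma\times G$. For a word $w$, let $\psi(w)$ be the ordered product of the values of $\psi$ on its letters. Loops at $(a,e)$ correspond to loops $w$ at $a$ with $\psi(w)=e$. The transfer operator of the extension is
\[
(\mathcal L_\vp v)(x,g)=\sum_{\sigma y=x}e^{\vp(y)}v(y,g\psi(y)^{-1}).
\]
From now on $T_\psi$ is transitive. Since $\vp_\chi^n(x)=\vp^n(x)$ whenever $\psi_n(x)=e$, we have
\begin{equation}\label{eq:easy}
\PG(\vp,T_\psi)=\PG(\vp_\chi,T_\psi)\le\p(\chi)\qquad(\chi\in\Hom(G,\R)).
\end{equation}

\begin{lemma}\label{lem:min}
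For any countable group $G$, the function $\p$ attains its infimum.
\end{lemma}

\begin{proof}
We may assume that $\p$ is somewhere finite. Regard $\Hom(G,\R)$ as a closed subset of $\R^G$. Since $V(\vp_\chi)=V(\vp)$, formula (\ref{eq:GP}) shows that $\p$ is lower semicontinuous. Given $g\in G$, transitivity provides a loop $w$ at $a$ with $\psi(w)=g$. Considering its powers gives $\vp(w)+\chi(g)\le|w|\,\p(\chi)$. The same applies to $g^{-1}$, so $|\chi(g)|$ is bounded on each sublevel set of $\p$. The sublevel sets are therefore compact.
\end{proof}

We shall also need the following theorem.

\begin{proposition}[Stadlbauer \cite{Stad13}, Theorem 5.4]\label{prop:stad}
Let $\sigma$ be mixing with BIP, let $\vp$ be locally H\"older continuous and summable, and let $T_\psi$ be transitive. If $G$ is not amenable then $\PG(\vp,T_\psi)<\PG(\vp,\sigma)$.
\end{proposition}

\section{Amenability implies the minimum formula}\label{sec:min}

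Here we prove Theorem \ref{th:pressure}. As in \cite{DS24,Sharp25}, which build on \cite{Roblin,Stad19}, we apply an invariant mean to the logarithm of a superharmonic function. We use the Green function above the critical parameter, so no limiting eigenfunction is needed.

By (\ref{eq:easy}) and Lemma \ref{lem:min}, it is enough to find, for each real $t>\exp\PG(\vp,T_\psi)$, a homomorphism $\chi$ with $\p(-\chi)\le\log t$. Define
\[
U(x,g)=\sum_{n=0}^\infty t^{-n}\big(\mathcal L_\vp^n\one_{[a]\times\{e\}}\big)(x,g).
\]
This is positive by transitivity and finite by Lemma \ref{lem:growth}. It satisfies
\begin{equation}\label{eq:U}
\mathcal L_\vp U\le tU,\qquad U(x,g)\le e^VU(y,g)\ \text{ if }x_0=y_0.
\end{equation}

\begin{lemma}
For $x,y\in\Sigma$ and $\gamma\in G$, the function
\[
g\mapsto\log\frac{U(y,g\gamma)}{U(x,g)}
\]
is bounded on $G$.
\end{lemma}

\begin{proof}
Choose a word $w$ which begins with $y_0$, can precede $x$, and has $\psi(w)=\gamma^{-1}$. Let $k=|w|$. By (\ref{eq:U}),
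\[
t^kU(x,g)\ge e^{\vp^k(wx)}U(wx,g\gamma)\ge e^{\vp^k(wx)-V}U(y,g\gamma).
\]
This is the upper bound. For the lower bound, replace $(x,y,g,\gamma)$ by $(y,x,g\gamma,\gamma^{-1})$.
\end{proof}

Let $M$ be a right-invariant mean on $G$, acting in the variable $g$. Fix $o\in[a]$ and put
\[
\chi(\gamma)=M\Big(\log\frac{U(o,g\gamma)}{U(o,g)}\Big),\qquad
H(x)=\exp M\Big(\log\frac{U(x,g)}{U(o,g)}\Big).
\]
Right invariance shows that $\chi$ is a homomorphism and that
\[
\exp M\Big(\log\frac{U(y,g\gamma)}{U(x,g)}\Big)=e^{\chi(\gamma)}\frac{H(y)}{H(x)}.
\]
For any finite set $Y\subset\sigma^{-1}x$, (\ref{eq:U}) and Jensen's inequality for $M$ give
\[
t\ge\sum_{y\in Y}e^{\vp(y)}M\Big(\frac{U(y,g\psi(y)^{-1})}{U(x,g)}\Big)
\ge\sum_{y\in Y}e^{\vp(y)-\chi(\psi(y))}\frac{H(y)}{H(x)}.
\]
Hence $L_{\vp_{-\chi}}H\le tH$. As $H(o)=1$ and $H\ge e^{-V}$ on $[a]$, we obtain $(L^n_{\vp_{-\chi}}\one_{[a]})(o)\le e^Vt^n$. Lemma \ref{lem:growth} now gives $\p(-\chi)\le\log t$, which proves Theorem \ref{th:pressure}.

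\section{Recurrence and perturbations of the pressure}\label{sec:rec}

In this section $\sigma$ is mixing and $\phi$ is locally H\"older continuous with $\PG(\phi,\sigma)=0$. If $\phi$ is recurrent, take $h$ and $\mu$ from Proposition \ref{prop:rpf} and set
\[
p(w,x)=e^{\phi^{|w|}(wx)}\frac{h(wx)}{h(x)}.
\]
Since $L_\phi h=h$, these are the probabilities of moving from $x$ to $wx$ in $|w|$ steps for a Markov chain on $\Sigma$. We call it the \emph{backward chain}. For $x\in[a]$ and $w\in R^k$, the number $p(w,x)$ is the probability that the $k$th return to $[a]$ occurs after $|w|$ steps, at $wx$. Also, $\mu([wa])=\int_{[a]}p(w,x)\,d\mu(x)$. By (\ref{eq:dist}), therefore,
\begin{equation}\label{eq:compare}
p(w,x)\asymp e^{\phi(w)}\asymp\mu([wa]),
\end{equation}
uniformly over $x\in[a]$ and loops $w$ at $a$.

The first lemma is well known.

\begin{lemma}\label{lem:bip}
If $\sigma$ satisfies BIP then $\phi$ is SPR.
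\end{lemma}

\begin{proof}
There are finitely many words, of a common length $m$ and beginning with $a$, such that every $x$ can be preceded by one of them. Since $\log h$ is bounded, the backward chain lies in $[a]$ after $m$ steps with probability at least some $c>0$, wherever it starts. So the return time to $[a]$ has an exponential tail, and (\ref{eq:compare}) gives (\ref{eq:spr}).
\end{proof}

The next lemma takes the place of analyticity of the pressure.

\begin{lemma}\label{lem:tilt}
Let $\phi$ be recurrent and let $u$ be bounded and locally H\"older continuous. Assume either that $\phi$ is SPR or that $u$ vanishes outside finitely many cylinders. If $\int u\,d\mu<0$ then $\PG(\phi+tu,\sigma)\le0$ for some $t>0$.
\end{lemma}

\begin{proof}
If $\phi$ is SPR, choose $a$ satisfying (\ref{eq:spr}); otherwise choose any $a$. For $x\in[a]$ and a loop $w$ at $a$, write $X(w,x)=u^{|w|}(wx)$. We claim that, for some $s>0$,
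\begin{equation}\label{eq:moment}
\sup_{x\in[a]}\sum_{w\in R}p(w,x)e^{s|X(w,x)|}<\infty.
\end{equation}
In the SPR case this follows from (\ref{eq:compare}), because $|X|\le\|u\|_\infty|w|$. In the other case, $u$ vanishes outside a finite union $D$ of cylinders of length one. There are $m$ and $c>0$ such that the backward chain, started anywhere in $D$, enters $[a]$ during the next $m$ steps with probability at least $c$. The number of visits to $D$ before the first return to $[a]$ thus has an exponential tail, uniformly in $x$. This proves (\ref{eq:moment}). By the Markov property, (\ref{eq:moment}) also holds with any $R^k$ in place of $R$.

Let $\tau_k$ be the $k$th return time to $[a]$ under $\sigma$, and let
\[
\gamma=-\frac1{\mu([a])}\int u\,d\mu>0.
\]
The first return map preserves $\mu|_{[a]}$ and is ergodic. By Kac's formula \cite[section 1.5]{Aaronson} and the $L^1$ ergodic theorem, $\int_{[a]}|u^{\tau_k}/k+\gamma|\,d\mu\to0$. The cylinders $[wa]$, $w\in R^k$, partition $[a]$ up to a null set. So (\ref{eq:compare}) and (\ref{eq:dist}) show that $\sum_{w\in R^k}p(w,x)$ is bounded below, uniformly in $k$ and $x$, and that
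\[
\sum_{w\in R^k}p(w,x)\Big|\frac{X(w,x)}k+\gamma\Big|
\le C\int_{[a]}\Big(\Big|\frac{u^{\tau_k}}k+\gamma\Big|+\frac{V(u)}k\Big)d\mu\longrightarrow0.
\]
We may therefore fix $k$ such that $\sup_{x\in[a]}\sum_{w\in R^k}p(w,x)X(w,x)<0$.

Now $\sum_{w\in R^k}p(w,x)\le1$ and $e^y\le1+y+y^2e^{|y|}$. Together with (\ref{eq:moment}) for $R^k$, these give
\[
\sup_{x\in[a]}\sum_{w\in R^k}p(w,x)e^{tX(w,x)}<1
\]
for small $t>0$. In other words, the positive operator
\[
(K_tv)(x)=\sum_{w\in R}p(w,x)e^{tX(w,x)}v(wx),
\]
which is bounded on the bounded functions on $[a]$, has $\|K_t^k\|<1$. Thus $\sum_j\|K_t^j\|<\infty$. By (\ref{eq:compare}), $\sum_nZ_n(\phi+tu,a)<\infty$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:spr}
If $\phi$ is SPR then \textup{(\ref{eq:spr})} holds at every state. If $\phi$ is not SPR then $\PG(\phi-t\one_D,\sigma)=0$ for every $t>0$ and every finite union $D$ of cylinders of length one.
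\end{corollary}

\begin{proof}
For any state $b$, we have
\begin{equation}\label{eq:star}
e^{-t}Z_n^*(\phi,b)=Z_n^*(\phi-t\one_{[b]},b)\le Z_n(\phi-t\one_{[b]},b).
\end{equation}
If $\phi$ is SPR, apply Lemma \ref{lem:tilt} to $u=\frac12\mu([b])-\one_{[b]}$. It gives $\PG(\phi-t\one_{[b]},\sigma)<0$ for some $t>0$, so (\ref{eq:spr}) holds at $b$.

If $\phi$ is not SPR, (\ref{eq:star}) shows that $\phi-t\one_{[b]}$ has zero pressure and fails (\ref{eq:spr}) at $b$. By the first part it is not SPR. Now use induction on the number of cylinders in $D$.
\end{proof}

\begin{lemma}\label{lem:Y}
The sums $Y_k=\sum_{w\in R^k}e^{\phi(w)}$ satisfy $Y_k\le e^{2V}$. If $\phi$ is transient then $\PG(\phi+t\one_{[a]},\sigma)\le0$ for some $t>0$.
\end{lemma}

\begin{proof}
By (\ref{eq:concat}), $e^{-2V}Y_kY_l\le Y_{k+l}\le e^{2V}Y_kY_l$. The analogous sums for $\phi-\epsilon$ satisfy the same inequalities and are summable over $k$, so they are at most $e^{2V}$. Letting $\epsilon\to0$ proves the first claim. If $\phi$ is transient then $Y_k\to0$, and submultiplicativity makes the decay exponential. Hence $\sum_nZ_n(\phi+t\one_{[a]},a)=\sum_ke^{tk}Y_k$ is finite for small $t>0$.
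\end{proof}

\section{Equidistribution for skew product extensions}\label{sec:equi}

We assume the hypotheses of Theorem \ref{th:equi}. Subtracting a constant from $\vp$ does not change $\M_n$, so by Theorem \ref{th:pressure} we may suppose that $\PG(\vp,T_\psi)=\p(\xi)=0$. Write $\phi=\vp_\xi$. As in \cite{Sharp25}, we proceed through a large deviation estimate.

\begin{lemma}\label{lem:ld}
Let $u$ be bounded and locally H\"older continuous, with $\PG(\phi+tu,\sigma)\le0$ for some $t>0$. Then, for each $\epsilon>0$,
\[
\limsup_{n\to\infty}\frac1n\log\Bigg(\frac1{\Pi_n}\sum_{\substack{x\in\Lambda_n\\ u^n(x)\ge\epsilon n}}e^{\vp^n(x)}\Bigg)\le-t\epsilon.
\]
In particular, $\limsup_n\int u\,d\M_n\le0$.
\end{lemma}

\begin{proof}
We have $\vp^n=\phi^n$ on $\Lambda_n$. By Lemma \ref{lem:growth} for $\sigma$, each $\Pi_n$ is finite, and the sum in the statement is at most
\[
e^{-t\epsilon n}\sum_{x\in\Lambda_n}e^{(\phi+tu)^n(x)}\le e^{-t\epsilon n+o(n)}.
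\]
By Lemma \ref{lem:growth} for the mixing shift $T_\psi$, we have $\Pi_n\ge e^{-o(n)}$ for choices (1) and (2). The sets in (3) and (4) are larger, so the same bound holds for them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equi}]
(i) The assertion about BIP is Lemma \ref{lem:bip}. Let $C$ be a cylinder and apply Lemmas \ref{lem:tilt} and \ref{lem:ld} to $u=\pm(\one_C-\mu^\xi(C))-\epsilon$. We find that
\begin{equation}\label{eq:conc}
\frac1{\Pi_n}\sum_{\substack{x\in\Lambda_n\\ |\one_C^n(x)/n-\mu^\xi(C)|\ge2\epsilon}}e^{\vp^n(x)}\longrightarrow0
\end{equation}
exponentially fast. So $\M_n(C)\to\mu^\xi(C)$. Every open set is a countable disjoint union of cylinders, and the portmanteau theorem gives weak$^*$ convergence. Uniqueness of $\xi$ is proved at the end of section \ref{sec:ratio} and is not used before then.

(ii), (iii) Suppose first that $\phi$ is recurrent, with invariant measure $\mu$. Apply the same two lemmas to
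\[
u=\pm\big(\mu([a])\one_C-\mu(C)\one_{[a]}\big)-\epsilon\one_{[a]}
\]
and let $\epsilon\to0$. With $c_n=\M_n([a])/\mu([a])$, we obtain $\M_n(C)-c_n\mu(C)\to0$ for every cylinder $C$. Summing over finitely many disjoint cylinders gives $\limsup_nc_n\le1/\mu(\Sigma)$. If $\mu$ is infinite then $c_n\to0$. If $\mu$ is a probability, we may replace $c_n$ by $\min(c_n,1)$.

Finally, if $\phi$ is transient then Lemmas \ref{lem:Y} and \ref{lem:ld} give $\M_n([b])\to0$ for every state $b$.
\end{proof}

\section{Equidistribution implies ratio limits}\label{sec:ratio}

We keep the normalization $\p(\xi)=0$, which is harmless in Theorem \ref{th:ratio}, and assume that $\phi=\vp_\xi$ is SPR. Write $\mu=\mu^\xi$ and define
\[
m_n=\sum_{\substack{\sigma^nx=x\\ \psi_n(x)=e}}e^{\vp^n(x)}\delta_x,\qquad r_n=\frac{m_n([a])}{\mu([a])}.
\]
The measure $m_n$ is finite on cylinders. It is $\sigma$-invariant, because $\psi_n(\sigma x)$ is conjugate to $\psi_n(x)$ when $\sigma^nx=x$. This invariance lets us remove the averaging.

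\begin{lemma}\label{lem:unaveraged}
If $E$ is bounded, continuous and vanishes outside some $[b]$, then $r_n^{-1}\int E\,dm_n\to\int E\,d\mu$.
\end{lemma}

\begin{proof}
Invariance and periodicity give
\[
\int E\cdot\frac{\one_{[a]}^n}n\,dm_n=\int_{[a]}\frac{E^n}n\,dm_n,
\]
where the superscripts denote Birkhoff sums. By the convergence of $\M_n$ for choice (1), the right hand side is $r_n\mu([a])\big(\int E\,d\mu+o(1)\big)$. By (\ref{eq:conc}) for periodic points in $[b]$, the left hand side is $\mu([a])\int E\,dm_n+o(m_n([b]))$. The case $E=\one_{[b]}$ shows that $m_n([b])=O(r_n)$, and the general case follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ratio}]
Let $Q_n(F,o,g)$ denote the sum in (\ref{eq:ratio}), and let $I$ be the proposed limit. Each set $\sigma[b]$ is open and closed, and it has finite $\nu$-measure since $L_\phi^*\nu=\nu$. Every cylinder lies in one of these sets, and under BIP finitely many of them cover $\Sigma$. So we may assume that $F$ vanishes outside one $\sigma[b]$. By the portmanteau theorem, we may further assume that $F$ is the indicator of $\sigma[b]$ or of a cylinder inside it. Then $0<I<\infty$.

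Fix $m\ge1$. Since $T_\psi$ is mixing, for every large $K$ there is a word $z$ of length $K$ which begins with $o_0\dots o_{m-1}$, ends with $b$, and has $\psi(z)=g^{-1}$. Apply Lemma \ref{lem:unaveraged} to
\[
E=\one_{[z]}\cdot e^{-\vp^K}\cdot F\circ\sigma^K.
\]
For large $n$, the points contributing to $\int E\,dm_{n+K}$ are the points $(zw)^\infty$ for which $wo$ contributes to $Q_n(F,o,g)$. The respective contributions are $e^{\vp^n((wz)^\infty)}$ and $e^{\vp^n(wo)}$. By (\ref{eq:dist}),
\[
e^{-V_m}\int E\,dm_{n+K}\le Q_n(F,o,g)\le e^{V_m}\int E\,dm_{n+K}.
\]
On $[z]$ we have $\phi^K-\vp^K=-\xi(g)$, and so
\[
\int E\,d\mu=\int L_\phi^K(Eh)\,d\nu=e^{-\xi(g)}\int_{\sigma[b]}F(x)h(zx)\,d\nu(x).
\]
The first $m$ coordinates of $zx$ are those of $o$, and $h$ is continuous. Hence there are numbers $\epsilon_m\to0$ such that, for each $m$ and each sufficiently large $K$, all limit points of $Q_n(F,o,g)/r_{n+K}$ lie in $[e^{-\epsilon_m}I,e^{\epsilon_m}I]$.

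Comparing $K$ with $K+1$ and letting $m\to\infty$ shows that $r_{n+1}/r_n\to1$. We may then replace $r_{n+K}$ by $r_n$, and letting $m\to\infty$ again proves (\ref{eq:ratio}).

For (\ref{eq:avez}), write $d\mu_\vp=h_0\,d\nu_0$ as in Proposition \ref{prop:rpf}. Here $h_0$ is bounded and $\nu_0$ is finite. We have
\[
\mu_\vp\{\psi_n=g\}=e^{-n\p(0)}\int Q_n(h_0,o,g)\,d\nu_0(o).
\]
Choose points $o^{(i)}\in[b_i]$. Every word can be followed by one of them, so $Q_n(1,o,g)\le e^V\sum_iQ_n(1,o^{(i)},g)=O(r_n)$, uniformly in $o$. Dominated convergence gives
\[
\mu_\vp\{\psi_n=g\}\sim r_ne^{-n\p(0)}e^{-\xi(g)}\int h\,d\nu_0\int h_0\,d\nu,
\]
and (\ref{eq:avez}) follows.
\end{proof}

We can now prove the uniqueness in Theorem \ref{th:equi}(i). Formula (\ref{eq:ratio}) determines $\xi$ from the ratios $Q_n(F,o,g)/Q_n(F,o,e)$, so only one minimizer can give an SPR potential. Let $\xi'$ be any minimizer and put $\eta=(\xi+\xi')/2$. The Cauchy--Schwarz inequality, applied to $Z_n$ and to $Z_n^*$, shows that $\eta$ is a minimizer and that $\vp_\eta$ is SPR. So $\eta=\xi$, and hence $\xi'=\xi$.

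\section{Escape of mass without strong positive recurrence}\label{sec:escape}

Let $\F_d$ be the free group on $s_1,\dots,s_d$, where $d\ge3$. A \emph{marked group} is a quotient $\F_d/N$, which we identify with the normal subgroup $N$. With the topology of pointwise convergence of the indicators $\one_N$, marked groups form a compact metrizable space. The construction in the next lemma uses diagonal products of wreath products with widely separated generators, as in \cite{BZ}.

\begin{lemma}\label{lem:family}
There is a non-empty compact set $\mathcal F$ of marked groups such that
\begin{enumerate}
\item every group in $\mathcal F$ maps onto $\Z^d$, taking the marked generators to the standard basis;
\item the amenable groups form a dense $G_\delta$ subset of $\mathcal F$;
\item the non-amenable groups are dense in $\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a group generated by $h_1,\dots,h_{d-1}$, and let $k\ge1$. Map $\F_d$ onto the restricted wreath product $H\wr\Z$ by sending $s_d$ to the generator of $\Z$ and, for $i<d$, sending $s_i$ to the copy of $h_i$ at site $ik$. Let $N(H,k)$ be the kernel.

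For $H=\Z^{d-1}$ with its standard basis, the kernel does not depend on $k$, since the coordinates can be translated separately. Call it $N_\infty$. When a word of length less than $k$ is evaluated in $H\wr\Z$, distinct $h_i$ never act at the same site. Hence $N(\F_{d-1},k)\to N_\infty$ as $k\to\infty$.

Let $\mathcal F$ be the closure of the set of $N\subset N_\infty$ for which $\F_d/N$ is amenable. It contains $N_\infty$, and (i) holds because $N_\infty\subset[\F_d,\F_d]$. By Kesten's criterion \cite{Kesten2}, a marked group is amenable if and only if the return probabilities of its simple random walk satisfy $\sup_np_{2n}^{1/2n}=1$. Each $p_{2n}$ is a locally constant function of the group, so (ii) follows.

Now take $N\subset N_\infty$ with amenable quotient, and put $N_k=N\cap N(\F_{d-1},k)$. Then $N_k\to N$, and $\F_d/N_k$ is non-amenable because it maps onto $\F_{d-1}\wr\Z$. It remains to check that $N_k\in\mathcal F$. Let $H_j$ be the quotient of $\F_{d-1}$ by the $j$th term of its derived series. This series has trivial intersection, so $N\cap N(H_j,k)\to N_k$ as $j\to\infty$. The quotient by $N\cap N(H_j,k)$ embeds in $(\F_d/N)\times(H_j\wr\Z)$, which is amenable. This proves (iii).
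\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spr}]
We may assume that $\PG(\vp,\sigma)=0$. By Lemma \ref{lem:bip}, the set of states is infinite.

We first define $\psi$. Choose finitely many loops in $R$ whose lengths have greatest common divisor $1$. List $s_1^{\pm1},\dots,s_d^{\pm1}$ as $g_1,\dots,g_{2d}$. For $i=1,\dots,2d$ in turn, choose a state $c_i$ which occurs in none of the loops chosen so far, and a loop $w_i\in R$ containing $c_i$ exactly once. (Join $a$ to $c_i$ and back by shortest words.) Let $\psi$ equal $e$ on all states other than the $c_i$. Since $w_i$ contains no $c_j$ with $j>i$, we can successively define $\psi(c_i)\in\F_d$ so that $\psi(w_i)=g_i$.

Projecting $\psi$ gives an extension by each $G\in\mathcal F$. It is mixing, because every element of $G$ is represented by loops at $a$ of all large lengths.

Next we show that $\PG(\vp,T_\psi)=0$ for every $G\in\mathcal F$. Let $D=\bigcup_i[c_i]$. Suppose that a loop $w$ at $a$ has length $n$ and contains $k$ letters from $\{c_1,\dots,c_{2d}\}$. By appending $O(k)$ of the loops $w_i$, we obtain a loop $ww'$ with $\psi(ww')=e$. By (\ref{eq:concat}), there are constants $t,C>0$ such that $\vp(ww')\ge\vp(w)-tk$ and $|ww'|\le Cn$. Therefore
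\[
\sum_{n\le m\le Cn}\Pi_m\ge Z_n(\vp-t\one_D,a).
\]
The right hand side is $e^{o(n)}$, by Corollary \ref{cor:spr}. So $\PG(\vp,T_\psi)\ge0$, and equality holds by (\ref{eq:easy}). It follows that $0$ minimizes $\p$ and that $\Pi_n=e^{o(n)}$.

Suppose now that $G\in\mathcal F$ is non-amenable. Inducing on $[a]$ gives a transitive $G$-extension of the full shift with alphabet $R$. The induced potential is locally H\"older continuous. By Lemma \ref{lem:Y}, it is summable and has pressure at most $0$. Proposition \ref{prop:stad} shows that the induced extension has negative pressure. Prefixing a fixed element of $R$ on which $\psi$ is trivial, we deduce that
\[
\sum_{w\in R^k,\ \psi(w)=e}e^{\vp(w)}\le C'e^{-ck}
\]
for some $c,C'>0$. A loop in $R^k$ of length $n$ spends a proportion $k/n$ of its time in $[a]$. So, for each $\epsilon>0$,
\[
\M_n([a])\le\epsilon+\frac{C'}{\Pi_n}\sum_{k\ge\epsilon n}e^{-ck},
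\]
and hence $\M_n([a])\to0$.

For fixed $n$, the number $\M_n([a])$ is a locally constant function of $G\in\mathcal F$. By Lemma \ref{lem:family}(iii), the sets
\[
\{G\in\mathcal F:\M_n([a])<1/j\text{ for some }n\ge j\},\qquad j\ge1,
\]
are open and dense. By Baire's theorem and Lemma \ref{lem:family}(ii), their intersection contains an amenable group.
\end{proof}

\section{Non-amenable extensions need not equidistribute}\label{sec:counter}

For $A\in\mathcal F$, let $\omega_A$ be the uniform distribution on the $2d$ marked generators and their inverses. These elements are distinct, by Lemma \ref{lem:family}(i). Put $p_n(A)=\omega_A^{*n}(e)$ and
\[
g_A(z)=\sum_{n\ge0}p_n(A)z^{-n-1},\qquad
\theta_A=\sum_{n\ge0}p_n(A),\qquad
\kappa_A=\sum_{n\ge0}(n+1)p_n(A).
\]

\begin{lemma}\label{lem:d}
If $d$ is large then $1\le\theta_A\le\kappa_A<5/4$ for all $A\in\mathcal F$, and $A\mapsto\theta_A$ is continuous.
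\end{lemma}

\begin{proof}
We have $p_n(A)\le p_n(\Z^d)$. The latter is the $n$th moment of $\frac1d\sum_{i=1}^d\cos X_i$, where the $X_i$ are independent and uniform on $[0,2\pi]$. It vanishes for odd $n$. For even $n>0$ it is non-increasing in $d$, by Jensen's inequality, and it tends to $0$ as $d\to\infty$. Since $p_n(\Z^5)=O(n^{-5/2})$, dominated convergence gives $\kappa_{\Z^d}\to1$. Each $p_n$ is locally constant on $\mathcal F$, so the same domination shows that $\theta_A$ is continuous in $A$.
\end{proof}

Fix such a $d$. For $A,B\in\mathcal F$, let $G=A*B$ and
\[
\omega=\frac{\delta_e+\theta_A\omega_A+\theta_B\omega_B}{1+\theta_A+\theta_B}.
\]
The weights are chosen so that, when both factors are amenable, neither is favoured at the exponential scale. Form the full shift and the measures $\M_n$ as in Theorem \ref{th:counter}(i). The extension is mixing, because the support $S$ of $\omega$ is a symmetric generating set containing $e$. Let $S_B$ be the support of $\omega_B$ and put
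\[
q_n=q_n(A,B)=\M_n\{x:x_0\in S_B\}.
\]
This is the expected proportion of steps taken in $B$ by a walk conditioned to return at time $n$. Whether a word of length $n$ is trivial in $A*B$ depends only on the relations of length at most $n$ in $A$ and $B$. So, by Lemma \ref{lem:d}, $q_n$ is continuous on $\mathcal F\times\mathcal F$.

Define $(P_Af)(y)=\sum_s\omega_A(s)f(ys)$, and define $P_B$ in the same way. For $\alpha,\beta>0$, let $\rho(\alpha,\beta)$ be the norm of $\alpha P_A+\beta P_B$ on $\ell^2(G)$. The next formula is a case of the known description of the spectral radius on free products \cite[section 9]{WoessBook}, in the regime found by Cartwright \cite{Cartwright}. We give a direct proof.

\begin{lemma}\label{lem:norm}
Let $A$ be amenable and $B$ non-amenable. For $(\alpha,\beta)$ near $(\theta_A,\theta_B)$, the equation $g_B(z)=\beta\theta_A/\alpha$ has a solution $z$ near $1$, depending analytically on $(\alpha,\beta)$, and
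\[
\rho(\alpha,\beta)=\alpha+\beta z-\alpha/\theta_A.
\]
\end{lemma}

\begin{proof}
By Kesten's criterion, $g_B$ is analytic near $1$. We have $g_B(1)=\theta_B$ and $g_B'(1)=-\kappa_B\ne0$, so the inverse function theorem provides $z$. Write $c=\alpha/\theta_A=\beta/g_B(z)$ and $\lambda=\alpha+\beta z-c$. Define positive functions on $A$ and $B$ by
\[
f_A=\frac1{\theta_A}\sum_{n\ge0}\omega_A^{*n},\qquad
f_B=\frac1{g_B(z)}\sum_{n\ge0}z^{-n-1}\omega_B^{*n}.
\]
Then $f_A(e)=f_B(e)=1$ and
\begin{equation}\label{eq:green}
\alpha P_Af_A=\alpha f_A-c\delta_e,\qquad \beta P_Bf_B=\beta zf_B-c\delta_e.
\end{equation}
By symmetry, $\|f_A\|_2^2=\kappa_A/\theta_A^2$ and $\|f_B\|_2^2=-g_B'(z)/g_B(z)^2$. Both are less than $5/4$ when $z$ is close to $1$.

Define $f$ on $G$ by $f(e)=1$ and, on a reduced word, by multiplying the values of $f_A$ and $f_B$ on its letters. Then $\|f\|_2^2\le1+2\sum_{m\ge1}4^{-m}<\infty$. By (\ref{eq:green}), $\alpha P_Af(y)$ equals $\alpha f(y)$ if $y$ ends with a letter of $A$, and equals $(\alpha-c)f(y)$ otherwise. The analogous statement holds for $B$. So the operator $P=\alpha P_A+\beta P_B$ satisfies
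\[
Pf=\lambda f-c\delta_e.
\]
Since $f>0$ and $P$ is symmetric with non-negative entries, the Schur test gives $\|P\|\le\lambda$.

For the reverse inequality, write each element of $G$ uniquely as $xy$, where $x\in A$ and $y$ is either trivial or begins with a letter of $B$. For a finite set $K\subset A$, put $f_K(xy)=\one_K(x)f(y)$. Then $f_K\in\ell^2(G)$ and $\|f_K\|_2^2\ge|K|$. If $y\ne e$ then $Pf_K(xy)=\one_K(x)Pf(y)=\lambda f_K(xy)$. For $x\in A$, (\ref{eq:green}) gives
\[
Pf_K(x)-\lambda f_K(x)=\alpha\big(P_A\one_K(x)-\one_K(x)\big).
\]
As $K$ runs through a right F{\o}lner sequence for $A$, we obtain $\|Pf_K-\lambda f_K\|_2=o(\|f_K\|_2)$. Hence $\|P\|\ge\lambda$.
\end{proof}

\begin{lemma}\label{lem:phases}
If $A$ is amenable and $B$ is not, then $\lim_nq_n\le1/9$. If $B$ is amenable and $A$ is not, then $\lim_nq_n\ge8/25$.
\end{lemma}

\begin{proof}
The functions
\[
s\mapsto\frac1n\log\,(\delta_e+\theta_A\omega_A+e^s\theta_B\omega_B)^{*n}(e)
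\]
are convex and have derivative $q_n$ at $0$. The growth rate of the return weights of a symmetric walk is the norm of its convolution operator \cite{Kesten1}, so these functions converge pointwise to $\log(1+\rho(\theta_A,e^s\theta_B))$. In both cases, Lemma \ref{lem:norm} shows that $\rho$ is differentiable at $(\theta_A,\theta_B)$, where it takes the value $\theta_A+\theta_B-1$. Convexity then implies that the derivatives converge:
\[
\lim_{n\to\infty}q_n=\frac{\theta_B\,\partial_\beta\rho(\theta_A,\theta_B)}{\theta_A+\theta_B}.
\]
All derivatives below are evaluated at $(\theta_A,\theta_B)$.

In the first case, $\partial_\beta z=-1/\kappa_B$, and so $\partial_\beta\rho=1-\theta_B/\kappa_B\le1/5$. Since $\theta_B/(\theta_A+\theta_B)\le5/9$, the limit is at most $1/9$.

In the second case, exchanging the factors gives $\partial_\alpha\rho=1-\theta_A/\kappa_A$. As $\rho$ is homogeneous of degree one,
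\[
\theta_B\,\partial_\beta\rho=\rho-\theta_A\,\partial_\alpha\rho=\theta_B-1+\theta_A^2/\kappa_A\ge4/5.
\]
Since $\theta_A+\theta_B\le5/2$, the limit is at least $8/25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
For $j\ge1$, consider the open subsets
\[
\{q_n<1/8\text{ for some }n\ge j\}\quad\text{and}\quad\{q_n>1/4\text{ for some }n\ge j\}
\]
of $\mathcal F\times\mathcal F$. They are dense, by Lemmas \ref{lem:family} and \ref{lem:phases}. The pairs of amenable groups form a dense $G_\delta$ set. So Baire's theorem provides amenable groups $A$ and $B$ with
\[
\liminf_{n\to\infty}q_n\le\frac18,\qquad\limsup_{n\to\infty}q_n\ge\frac14.
\]
The set $\{x:x_0\in S_B\}$ is open and closed, so $\M_n$ does not converge. This proves (i).

The set $\Lambda_n$ and its weights are invariant under $\sigma$. Hence $q_n$ is also the conditional probability that the \emph{first} step lies in $S_B$. Using the symmetry of $\omega$, this gives
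\[
q_{n+1}=\frac{\sum_{s\in S_B}\omega(s)\,\omega^{*n}(s)/\omega^{*n}(e)}{\sum_{s\in S}\omega(s)\,\omega^{*n}(s)/\omega^{*n}(e)}.
\]
The denominator is at least $\omega(e)>0$, and the ratios $\omega^{*n}(s)/\omega^{*n}(e)$ are at most $1$ for even $n$. If they converged for every $s\in S$, then $q_n$ would converge too. This proves (ii).
\end{proof}

\end{document}
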